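\documentclass[letterpaper,11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Map}{Map}
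\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Third Unramified Cohomology of Moduli of Bundles]{Triviality of the Third Unramified Cohomology\\ of Moduli of Vector Bundles on a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the third unramified cohomology of the moduli space of semistable vector bundles with fixed determinant on a complex curve is universally trivial, for every curve of genus at least two and in every rank and degree. Hence every desingularization satisfies the integral Hodge conjecture in degree four and carries a universal codimension two cycle.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth connected projective curve of genus $g\geq 2$ over $\CC$, with Jacobian $J$, and let $L$ be a line bundle of degree $d$ on $C$. The moduli space $SU_C(r,L)$ of semistable bundles of rank $r$ and determinant $L$ is a unirational projective variety. Put $n=\gcd(r,d)$. King and Schofield \cite{KS} proved that $SU_C(r,L)$ is birational to the product of
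$$SU_C(n):=SU_C(n,\Oo_C)$$
with an affine space. In particular it is rational if $n=1$.

For $n\geq 2$, the standard place to look for an obstruction to rationality is the unramified cohomology $H^i_{\nr}(X,\QZ)$ of a smooth projective model $X$. It vanishes for $i=1$, since $X$ is simply connected. For $i=2$ it is the Brauer group, whose vanishing is due to Nitsure \cite{Ni} in rank two (see also Balaji \cite{Ba}) and to Biswas, Hogadi and Holla \cite{BHH} in general. The case $i=3$ gives two further tests. Colliot-Th\'el\`ene and Ojanguren \cite{CTO} found unirational varieties with trivial Brauer group and $H^3_{\nr}\neq 0$. Voisin \cite{Vo} found unirational varieties for which $H^3_{\nr}$ vanishes over $\CC$, but contains non-constant classes over a larger field. To our knowledge, the outcome of both tests on $SU_C(r,L)$ has been unknown for $n\geq 2$, apart from the case $g=n=2$, where $SU_C(2)\simeq\PP^3$.

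Here we settle the case $i=3$ for all $C$, $r$ and $d$. We prove in Theorem \ref{main} that for every field $F\supset\CC$, the pull-back
\begin{equation}\label{trivial}
H^3(F,\QZ)\longrightarrow H^3_{\nr}(X_F,\QZ)
\end{equation}
is an isomorphism. In the terminology of \cite{ACP}, the third unramified cohomology of $X$ is universally trivial. The stable locus $SU^s_C(n)$ behaves differently. For $F$ finitely generated over $\CC$ and $(g,n)\neq(2,2)$, we obtain an exact sequence
\begin{equation}\label{stableseq}
0\rightarrow F^*/F^{*n}\rightarrow \frac{H^3_{\nr}(SU^s_C(n)_F,\QZ)}{H^3(F,\QZ)}\rightarrow J(F)/nJ(F)\rightarrow 0,
\end{equation}
where the classes are only required to be unramified along the divisors of the stable locus. This is the analogue in degree three of the computation of the Brauer group of that locus in \cite{BBGN}.

For the proof, we replace the moduli space by a smooth variety $U$ which also parametrizes the strictly semistable bundles, and we compute its integral cohomology up to degree four. By Bloch--Ogus theory, this bounds the number of classes on $U_F$. Ratios of generalized theta functions provide as many classes as the bound allows. We distinguish them, and see that they ramify on $X$, by restricting to the bundles $\eta^{\oplus n}$ with $\eta\in J[n]$.

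It follows that the integral Hodge classes of degree four on $X$ are algebraic and that $X$ has a universal codimension two cycle. We add a short proof of the integral Hodge conjecture for curves on $X$. We do not decide whether $SU_C(r,L)$ is rational or stably rational. Our result says that none of these invariants can decide it.

The corresponding vanishing for the field of invariants of generic matrices is a theorem of Saltman \cite{Sa}, extended to many reductive groups by Merkurjev \cite{Me}. There the Jacobian term of (\ref{stableseq}) is absent. The idea of testing a class on a strictly semistable bundle twisted by a cyclic algebra comes from \cite{BHH}, and the passage between unramified classes and Hodge classes is that of Colliot-Th\'el\`ene and Voisin \cite{CTV}. Products of a Brauer class with a function on a curve, of the kind used in Section \ref{restricting}, appear in \cite{CTS} in the study of quadric fibrations. Codimension two cycles on $SU_C(n)$ with rational coefficients were studied in \cite{Iy}.

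Our reference for unramified cohomology is \cite[\S\S 2--3]{CTV}. All fields contain $\CC$, so we omit Tate twists of the coefficients.

\section{Framing Semistable Bundles}

Fix $n\geq 2$ and a point $p\in C$, and let $G=PGL_n$. In this section $H^i(-)$ denotes singular cohomology with integer coefficients.

Let $B$ be the moduli space of pairs $(E,\varphi)$, where $E$ is a semistable bundle of rank $n$ with trivial determinant and $\varphi:E_p\rightarrow\CC^n$ is an isomorphism. Such pairs have no automorphisms, since $\Hom(E,E(-p))=0$. They are stable framed modules in the sense of \cite{HL} for a small value of the parameter. Thus $B$ is a quasi-projective variety with a universal bundle $\Ee$ on $B\times C$, and the framing trivializes $\det\Ee$. It is the semistable open subset of the stack of $SL_n$-bundles framed at $p$, so it is smooth and irreducible. The group $GL_n$ acts on $B$ and on $\Ee$. The scalars act trivially on $B$ and with weight one on $\Ee$.

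Following \cite{EG}, choose a representation $V$ of $G$ and an invariant open subset $V^\circ$, with complement of codimension at least $4$, which is a $G$-torsor over a quasi-projective variety $T$. Consider the smooth variety
\begin{equation}
U:=(B\times V^\circ)/G .
\end{equation}
It is a fibre bundle over $T$ with fibre $B$. The stable part of $B$ is a $G$-torsor over $SU^s_C(n)$, so $U$ is birational to a vector bundle over $SU^s_C(n)$. For $\eta\in J[n]$, the framed bundle $\eta^{\oplus n}$ is a $G$-fixed point $b_\eta\in B$, and it gives a section
$$s_\eta:T\rightarrow U.$$

We write $\pi$ for any projection along $C$. For a line bundle $N$ of degree $g-1$ on $C$, the complex $\xi=R\pi_*(\Ee\otimes N)$ is represented by a map between two $GL_n$-equivariant bundles on $B$ of the same rank and of weight one.

\begin{lemma}\label{cohB}
We have $H^1(B)=0$ and $H^2(B)=\ZZ\, c_1(\xi)\simeq\ZZ$. The slant product with $c_2(\Ee)$ is an isomorphism $H_1(C)\simeq H^3(B)$. The group $H^4(B)$ is torsion free and is generated by $c_1(\xi)^2$ and $c_2(\xi)$.
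\end{lemma}

\begin{proof}
By \cite{AB}, the stack of all framed $SL_n$-bundles has the homotopy type of the based mapping space $\Phi=\Map_*(C,BSU_n)$, and the stratum of Harder--Narasimhan type $(r_i,d_i)$ has codimension
$$\sum_{i<j}\bigl(r_jd_i-r_id_j+r_ir_j(g-1)\bigr).$$
For an unstable type this is at least $3$. Indeed it is at least $g+1$ if $n=2$, and at least $1+(n-1)(g-1)$ in general. Hence $H^i(\Phi)\simeq H^i(B)$ for $i\leq 4$.

Restriction to the $1$-skeleton of $C$ gives a fibration
$$\Omega SU_n\rightarrow\Phi\rightarrow (SU_n)^{2g}.$$
On the fibre, $\xi$ is classified up to sign by the Bott map $\Omega SU_n\rightarrow\Omega SU\simeq BU$. The cohomology of $\Omega SU_n$ is torsion free and is a quotient of that of $BU$ \cite{Bo}, so the Leray--Hirsch theorem applies. In degrees $1$ to $4$, the base has cohomology only in degree $3$. A basis there is given by the slant products of $c_2(\Ee)$ with the $2g$ loops of the skeleton. The lemma follows.
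\end{proof}

The variety $T$ is simply connected and has the cohomology of $BG$ in degrees at most $6$. In degrees $0,\dots,4$ these groups are
$$\ZZ,\quad 0,\quad 0,\quad \ZZ/n,\quad\ZZ .$$
Moreover $H^4(BG)$ embeds in $H^4(BSL_n)=\ZZ\,c_2$, with image generated by $nc_2$ for odd $n$ and by $2nc_2$ for even $n$ \cite{Wo}. Let $\alpha\in H^2(T,\ZZ/n)$ be the class of the torsor $V^\circ\rightarrow T$. Its Bockstein $w$ generates $H^3(T)$. We keep the same letters for the pull-backs to $U$.

\begin{lemma}\label{cohU}
We have $H^1(U)=0$ and $H^2(U)=\ZZ\,\vartheta\simeq\ZZ$, where $\vartheta$ is the class of a divisor. There is an exact sequence
$$0\rightarrow(\ZZ/n)\,w\rightarrow H^3(U)\rightarrow H^3(B)\rightarrow 0 .$$
The group $H^4(U)$ is torsion free and is generated by algebraic classes.
\end{lemma}

\begin{proof}
Consider the Serre spectral sequence of $U\rightarrow T$. Since there is a section, no differential hits the bottom row. By Lemma \ref{cohB}, the only differential starting in total degree at most $4$ which can be nonzero is
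$$d_3:H^4(B)\rightarrow H^3(T)\otimes H^2(B)\simeq\ZZ/n .$$
This gives the assertions on $H^1$ and $H^3$, together with $H^2(U)\simeq H^2(B)$ and
$$H^4(U)\simeq H^4(T)\oplus\ker d_3 .$$
In particular $H^4(U)$ is torsion free. Equivariant bundles of weight zero on $B$ descend to $U$. As $\xi$ has rank zero, this applies to $\det\xi$, and we take its first Chern class for $\vartheta$.

We claim that $d_3$ is surjective. It suffices to show that $w\vartheta=0$ in $H^5(U)$. Let
$$\rho:(B\times\PP^{n-1}\times V^\circ)/G\rightarrow U$$
be the bundle of lines in $\Ee_p$. We have $\rho^*w=0$, because the third cohomology of $(\PP^{n-1}\times V^\circ)/G$ is $H^3(BGL_{n-1})=0$. The complex $\xi\otimes\Oo(1)$ has weight zero, so it descends to the source of $\rho$. On $B\times\PP^{n-1}$ its total Chern class is $\sum_i c_i(\xi)(1+h)^{-i}$, where $h$ is the hyperplane class. Since $H^2(U)\simeq H^2(B)$, we get
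$$\rho_*\,c_n(\xi\otimes\Oo(1))=(-1)^{n-1}\vartheta .$$
The claim now follows from the projection formula.

Thus $\ker d_3$ has index $n$ in $H^4(B)$. It contains the restrictions of the algebraic classes $\vartheta^2$ and $c_2(\xi\otimes\Ee_p^*)$, which are
$$c_1(\xi)^2\quad\text{and}\quad nc_2(\xi)+\tbinom n2c_1(\xi)^2 .$$
By Lemma \ref{cohB} these span a subgroup of index at most $n$, so they span $\ker d_3$.

It remains to treat $H^4(T)$. The adjoint representation of $G$ has second Chern class $2nc_2$. If $\psi^n$ denotes the Adams operation, then $\psi^n(\CC^n)\otimes\det^{-1}$ is a virtual representation of $G$ with second Chern class $n^2c_2$. These two algebraic classes generate $H^4(T)$, since $\gcd(2n,n^2)=n\gcd(2,n)$.
\end{proof}

We call an open subset of an affine space \emph{big} if its complement has codimension at least $2$.

\begin{lemma}\label{dominant}
There is a dominant morphism from a big open subset of an affine space to $U$.
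\end{lemma}

\begin{proof}
Let $m\geq g$ and $Q=\Oo_C(nmp)$. A point $e=(e_i)$ of the vector space $\Ext^1(Q,\Oo_C)^{\oplus(n-1)}$ defines an extension
$$0\rightarrow\Oo_C^{\oplus(n-1)}\rightarrow E_e\rightarrow Q\rightarrow 0 .$$
By Serre duality, $H^1(E_e)\neq 0$ if and only if $\sum\omega_ie_i=0$ in $H^1(K_C\otimes Q^*)$ for some nonzero $(\omega_i)\in H^0(K_C)^{\oplus(n-1)}$. For fixed $(\omega_i)$, this imposes $nm+1-g$ independent linear conditions on $e$. As $(\omega_i)$ moves in a projective space of dimension $g(n-1)-1$, the locus $H^1(E_e)\neq0$ has codimension at least $n(m-g)+2\geq 2$.

Outside this locus, the exact sequence
$$0\rightarrow (Q^*)^{\oplus(n-1)}\rightarrow\End_0(E_e)\rightarrow E_e^{\oplus(n-1)}\rightarrow 0$$
shows that the Kodaira--Spencer map onto $H^1(\End_0E_e)$ is surjective. Hence the unstable bundles have codimension at least $3$ there, and $E_e$ is semistable on a big open subset $W_0$ which dominates $SU_C(n)$. The fibre at $p$ of the universal extension is a trivial bundle on the vector space. So $e\mapsto E_e(-mp)$ lifts to a morphism $W_0\rightarrow B$, and the induced morphism $W_0\times V^\circ\rightarrow U$ is dominant.
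\end{proof}

\section{Counting Cycles of Codimension Two}

For a smooth connected variety $Y$ and $R=\ZZ$ or $\QZ$, let $\Hh^i(R)$ be the Zariski sheaf associated with $H^i(-,R)$, and put
$$H^i_{\nr}(Y,R)=H^0(Y,\Hh^i(R)).$$
We use this notation also when $Y$ is not proper. By \cite{BO}, it is the group of classes at the generic point whose residues along all prime divisors of $Y$ vanish. It is contravariant in $Y$. It does not change if we remove a closed subset of codimension at least $2$, or replace $Y$ by a vector bundle over $Y$. For $R=\QZ$ the same holds over any field containing $\CC$, with \'etale cohomology.

We need two results. First, the sheaves $\Hh^i(\ZZ)$ are torsion free, and $\Hh^i(\ZZ)/m=\Hh^i(\ZZ/m)$ for all $m$ \cite[Th\'eor\`eme 3.1]{CTV}. Second, there is the exact sequence of Bloch and Ogus \cite{BO}
\begin{equation}\label{BOseq}
H^3(Y,R)\rightarrow H^3_{\nr}(Y,R)\rightarrow A^2(Y)\otimes R\rightarrow H^4(Y,R).
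\end{equation}
Here $A^2(Y)=H^2(Y,\Hh^2(\ZZ))$ is a quotient of the group of codimension two cycles, and the last map is the cycle class.

From now on, $F$ is the function field of a smooth connected projective variety $\overline S$, and $S$ runs over the nonempty open subsets of $\overline S$. We write
$$H^i(Y_F,R)=\varinjlim H^i(Y\times S,R),$$
and similarly for $H^i_{\nr}$ and $A^2$. For $R=\QZ$ these are the usual \'etale groups of $Y_F$. The groups $H^i(F,\ZZ)$ are torsion free, so the K\"unneth formula reads
\begin{equation}\label{kunneth}
H^k(Y_F,R)=\bigoplus_i H^i(Y,R)\otimes H^{k-i}(F,\ZZ).
\end{equation}

\begin{lemma}\label{saturation}
Suppose that a big open subset of an affine space admits a dominant morphism to $Y$. Then $H^3_{\nr}(Y_F,\ZZ)=H^3(F,\ZZ)$, and $A=A^2(Y_F)$ embeds in $H=H^4(Y_F,\ZZ)$. If $\overline A\subset H$ is the group of classes with a nonzero multiple in $A$, then
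$$\operatorname{coker}\bigl(H^3(Y_F,\QZ)\rightarrow H^3_{\nr}(Y_F,\QZ)\bigr)\simeq\overline A/(A+H_{\tors}).$$
Here a nonzero multiple means a multiple by a nonzero integer.
\end{lemma}

\begin{proof}
Let $W\rightarrow Y$ be the given morphism, and let $y$ be a point of its image. Suppose that $u\in H^3_{\nr}(Y_F,\ZZ)$ vanishes at $y$. Since $H^3_{\nr}(W_F,\ZZ)=H^3(F,\ZZ)$, the pull-back of $u$ to $W$ is zero. Some locally closed subvariety of $W$ is finite and \'etale over a dense open subset of $Y$. Taking the trace shows that $u$ is torsion, and so $u=0$. This proves the first assertion, and the second follows from (\ref{BOseq}) with $R=\ZZ$.

The group $H\otimes\QZ$ embeds in $H^4(Y_F,\QZ)$. So by (\ref{BOseq}) with $R=\QZ$, the cokernel in question is the kernel of $A\otimes\QZ\rightarrow H\otimes\QZ$. We conclude by the exact sequence
$$H_{\tors}\rightarrow(H/A)_{\tors}\rightarrow A\otimes\QZ\rightarrow H\otimes\QZ .\qedhere$$
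\end{proof}

Put $\Lambda=J(F)/J(\CC)=\Hom(\Alb\overline S,J)$. This is a free abelian group of finite rank. As $J(\CC)$ is divisible, $J(F)/nJ(F)=\Lambda/n\Lambda$ is finite. The first Chern class of line bundles on $C\times\overline S$ identifies $\Lambda$ with the group of Hodge classes in $H^1(C,\ZZ)\otimes H^1(\overline S,\ZZ)$.

For a nonzero function $f$, let $(f)$ be its Kummer class modulo $n$. We regard $\alpha\cup(f)$ as a class with coefficients in $\QZ$.

\begin{lemma}\label{bound}
The group
$$\Gamma:=H^3_{\nr}(U_F,\QZ)\big/\bigl(H^3(F,\QZ)+\alpha\cup(F^*)\bigr)$$
is finite, of order at most $|J(F)/nJ(F)|$.
\end{lemma}

\begin{proof}
By Lemma \ref{dominant}, we can apply Lemma \ref{saturation} to $U$. We first determine the image of $H^3(U_F,\QZ)$ from (\ref{kunneth}). Lemma \ref{cohU} gives $H^1(U,\QZ)=0$ and
$$H^2(U,\QZ)=(\QZ)\,\vartheta\oplus(\ZZ/n)\,\alpha,\qquad H^3(U,\QZ)=H^3(U,\ZZ)\otimes\QZ .$$
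The divisor class $\vartheta$ vanishes at the generic point. So does $H^3(U,\ZZ)$, by Lemma \ref{saturation} for the field $\CC$. Since $H^1(F,\ZZ)/n=F^*/F^{*n}$, the image is $H^3(F,\QZ)+\alpha\cup(F^*)$. Hence $\Gamma\simeq\overline A/(A+H_{\tors})$.

By Lemma \ref{cohU} and (\ref{kunneth}) again,
$$H/H_{\tors}=H^4(F,\ZZ)\oplus\bigl(\vartheta\otimes H^2(F,\ZZ)\bigr)\oplus\bigl(H^3(B,\ZZ)\otimes H^1(F,\ZZ)\bigr)\oplus H^4(U,\ZZ).$$
Let $z\in\overline A$ have components $z_0$, $\vartheta\otimes z_2$, $z_3$, $z_4$. For small $S$, the class $z$ is defined on $U\times S$ and is rationally algebraic there. So its components are Hodge classes for the mixed Hodge structures.

The class $z_0$ is the restriction of $z$ to a copy of $S$. It is rationally algebraic, hence torsion at the generic point, hence zero there. The class $z_2$ is a Hodge class in the weight two part of $H^2(S,\QQ)$, which is a quotient of $H^2(\overline S,\QQ)$. By semisimplicity and the Lefschetz theorem on $(1,1)$-classes it is rationally a divisor class, so it also vanishes in $H^2(F,\ZZ)$. Finally, the isomorphism in Lemma \ref{cohB} is induced by an algebraic class, so $H^3(B,\ZZ)\simeq H^1(C,\ZZ)(-1)$ as a Hodge structure. The weight one part of $H^1(S,\ZZ)$ is the saturated subgroup $H^1(\overline S,\ZZ)$. Thus $z_3\in\Lambda$, and we have shown that
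\begin{equation}\label{upper}
\overline A/H_{\tors}\subset\Lambda\oplus H^4(U,\ZZ).
\end{equation}

The second summand consists of algebraic classes, by Lemma \ref{cohU}. Let $\lambda\in\Lambda$, and represent it by a line bundle $\Nn$ on $C\times S$ of degree $g-1$ along $C$. Put $\xi_\Nn=R\pi_*(\Ee\otimes\Nn)$ on $B\times S$. Then $\xi_\Nn\otimes\Ee_p^*$ descends to $U\times S$, and its restriction to $B\times S$ is $n\xi_\Nn$. We have $\ch_2(\Ee)=-c_2(\Ee)$. So by the Grothendieck--Riemann--Roch theorem, the component of $\ch_2(\xi_\Nn)$ in $H^3(B)\otimes H^1(S)$ is that of $-\pi_*\bigl(c_2(\Ee)c_1(\Nn)\bigr)$, namely $\pm\lambda$. The class $c_1(\xi_\Nn)^2$ has no such component, because $H^1(B)=0$. Hence the algebraic class $c_2(\xi_\Nn\otimes\Ee_p^*)$ has $z_3=\pm n\lambda$.

Therefore the image of $A$ in (\ref{upper}) contains $n\Lambda\oplus H^4(U,\ZZ)$, and $\Gamma$ is a subquotient of $\Lambda/n\Lambda$.
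\end{proof}

\section{Restricting to the Most Degenerate Bundles}\label{restricting}

Every twisted form of $V$ is a vector space, so every $G$-torsor over a field containing $\CC$ is pulled back from $T$. Choose a point $t\in T(\CC(x,y))$ corresponding to a cyclic algebra, such that $t^*\alpha=(x)\cup(y)$. For $\eta\in J[n]$, the composite $s_\eta\circ t$ defines a point
$$t_\eta:\Spec F(x,y)\rightarrow U_F .$$
Taking residues, first along $x=0$ and then along $y=0$, we get a homomorphism
$$\varepsilon_\eta=\partial_y\partial_x\,t_\eta^*:H^3_{\nr}(U_F,\QZ)\rightarrow H^1(F,\QZ).$$
It vanishes on $H^3(F,\QZ)$. With a suitable sign convention,
\begin{equation}\label{constant}
\varepsilon_\eta(\alpha\cup(c))=(c)\in F^*/F^{*n}\subset H^1(F,\QZ)\qquad\text{for all }c\in F^* .
\end{equation}

Let $P\in J(F)$ be represented by a divisor $D$ of degree zero on $C_F$. For $\eta\in J[n]$, choose a rational section $\sigma_\eta$ of $\eta$ whose divisor is disjoint from $D$. Under an isomorphism $\eta^{\otimes n}\simeq\Oo_C$, the section $\sigma_\eta^n$ becomes a function $g_\eta\in\CC(C)^*$. We put
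$$\langle\eta,P\rangle:=g_\eta(D)\in F^*/F^{*n}.$$
This is the usual Kummer pairing. It is the fibre over $P$ of the torsor on $J$ defined by $\eta\in H^1(C,\mu_n)=H^1(J,\mu_n)$. These torsors together make up the covering $n:J\rightarrow J$. Hence $P\mapsto\langle-,P\rangle$ induces an injection
\begin{equation}\label{kummer}
J(F)/nJ(F)\hookrightarrow\Hom(J[n],F^*/F^{*n}).
\end{equation}

\begin{lemma}\label{theta}
For every $P\in J(F)$, there is a class $\beta_P\in H^3_{\nr}(U_F,\QZ)$ such that $\varepsilon_\eta(\beta_P)=\langle\eta,P\rangle$ for all $\eta\in J[n]$.
\end{lemma}

\begin{proof}
The complex points of $\Pic^{g-1}(C)$ are Zariski dense in $\Pic^{g-1}(C)_F$. So we can choose $N\in\Pic^{g-1}(C)$ such that $N\otimes\eta$ and $N(D)\otimes\eta$ have no cohomology on $C_F$ for any $\eta\in J[n]$.

For a family $\Gg$ of bundles of degree zero on $C_F$, let $\delta(\Gg\otimes N)$ be the inverse of the determinant of $R\pi_*(\Gg\otimes N)$. It has a canonical section $\theta(\Gg\otimes N)$, which vanishes exactly where the cohomology is nonzero. The same holds with $N(D)$ in place of $N$. Adding the points of $D$ one at a time gives an isomorphism
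$$\delta(\Gg\otimes N)\simeq\delta(\Gg\otimes N(D))\otimes\Nm_D(\det\Gg)\otimes\ell^{\otimes\operatorname{rk}\Gg},$$
where $\Nm_D$ is the norm along $D$ and $\ell$ is a one-dimensional $F$-vector space independent of $\Gg$. The isomorphism is functorial in $\Gg$ and compatible with direct sums up to sign. We fix a basis of $\ell$.

Take $\Gg=\Ee$. The line bundle $\det\Ee$ is trivial, and $GL_n$ acts on it by a character. Since $\deg D=0$, the norm $\Nm_D(\det\Ee)$ is equivariantly trivial. Therefore
$$f:=\theta(\Ee\otimes N)/\theta(\Ee\otimes N(D))$$
is a $G$-invariant rational function on $B_F$, which is regular and invertible at each $b_\eta$. We regard it as a function on $U_F$, and put $\beta_P:=\alpha\cup(f)$.

Let us check that $\beta_P$ is unramified along a prime divisor $Z\subset U_F$. Let $v$ be the valuation of $Z$, and let $i$ be the index of the Brauer class $\alpha_Z$ over $F(Z)$. The residue of $\beta_P$ is $\pm v(f)\alpha_Z$, so it suffices to prove that $i$ divides $v(f)$. The algebra $\End(\Ee_p)$ descends to an Azumaya algebra of degree $n$ on $U_F$ with class $\alpha$, and $R^1\pi_*(\Ee\otimes N)\otimes\Ee_p^*$ descends to a right module over it. At the generic point of $Z$, this module has finite length $n\cdot v(\theta(\Ee\otimes N))$ over the local ring. On the other hand, each of its simple subquotients has dimension $ni$ over $F(Z)$. So $i$ divides $v(\theta(\Ee\otimes N))$. The same argument applies to $N(D)$, and hence $i$ divides $v(f)$.

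The function $f$ is constant on the image of $s_\eta$, so $\varepsilon_\eta(\beta_P)=(f(b_\eta))$. To compute this value, take $\Gg=\eta$. The ratio $\theta(\eta\otimes N)/\theta(\eta\otimes N(D))$ is a nonzero element of $\Nm_D(\eta)$, so it equals $a\Nm_D(\sigma_\eta)$ for some $a\in F^*$. The ratio for $\eta^{\oplus n}$ is its $n$-th tensor power, up to sign. Thus $f(b_\eta)=a^ng_\eta(D)$ up to a factor in $\CC^*$, and this factor is an $n$-th power.
\end{proof}

\begin{corollary}\label{detect}
A class $u\in H^3_{\nr}(U_F,\QZ)$ with $\varepsilon_\eta(u)=0$ for all $\eta\in J[n]$ lies in $H^3(F,\QZ)$. Moreover, there is an exact sequence
$$0\rightarrow F^*/F^{*n}\xrightarrow{\ \alpha\cup\ }H^3_{\nr}(U_F,\QZ)/H^3(F,\QZ)\rightarrow J(F)/nJ(F)\rightarrow 0 .$$
\end{corollary}

\begin{proof}
By (\ref{constant}), the maps $\varepsilon_\eta$ induce a homomorphism
$$\varepsilon:\Gamma\rightarrow\Map\bigl(J[n],H^1(F,\QZ)\bigr)\big/\{\text{constant maps}\}.$$
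A constant homomorphism is zero. So by Lemma \ref{theta} and (\ref{kummer}), the image of $\varepsilon$ contains a copy of $J(F)/nJ(F)$. By Lemma \ref{bound}, $\varepsilon$ is then an isomorphism onto this copy.

If all $\varepsilon_\eta(u)$ vanish, it follows that $u=u_0+\alpha\cup(c)$ with $u_0\in H^3(F,\QZ)$ and $c\in F^*$. By (\ref{constant}), $c$ is an $n$-th power, and so $u=u_0$. The exactness on the left also follows from (\ref{constant}).
\end{proof}

On a proper model all these residues vanish, which gives our main theorem.

\begin{theorem}\label{main}
Let $C$ be a smooth connected projective complex curve of genus at least $2$, let $r\geq 1$, and let $L$ be any line bundle on $C$. Let $X$ be a smooth projective variety birational to $SU_C(r,L)$. Then for every field $F\supset\CC$, the map
$$H^3(F,\QZ)\rightarrow H^3_{\nr}(X_F,\QZ)$$
is an isomorphism. In particular $H^3_{\nr}(X,\QZ)=0$.
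\end{theorem}

\begin{proof}
The map is injective because $X$ has a complex point. Both sides commute with filtered unions of fields, so we may assume that $F$ is finitely generated over $\CC$. The statement depends only on the stable birational class of $X$. By \cite{KS}, it holds if $n=\gcd(r,\deg L)$ is $1$, and for $n\geq 2$ we may replace $X$ by a smooth compactification $\overline U$ of $U$.

Let $u\in H^3_{\nr}(\overline U_F,\QZ)$. By properness, $t_\eta$ extends to a morphism from the spectrum of the valuation ring $F[x,y]_{(x)}$ to $\overline U_F$. Hence $\partial_xt_\eta^*u=0$, and so $\varepsilon_\eta(u)=0$ for all $\eta$. By Corollary \ref{detect}, $u$ comes from $H^3(F,\QZ)$.
\end{proof}

\begin{remark}
The strictly semistable bundles have codimension at least $(n-1)(g-1)$ in $B$, and this number is at least $2$ unless $g=n=2$. Outside that case, $U$ agrees in codimension one with a vector bundle over $SU^s_C(n)$. So Corollary \ref{detect} gives the sequence (\ref{stableseq}).
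\end{remark}

Since $X$ is unirational, the Abel--Jacobi map identifies the homologically trivial classes in $CH^2(X)$ with the points of the intermediate Jacobian $J^3(X)$, which is an abelian variety \cite{BS}. Following \cite{Vo}, a \emph{universal codimension two cycle} is a cycle $Z\in CH^2(X\times J^3(X))$ whose fibre over each $a\in J^3(X)$ is homologically trivial and has Abel--Jacobi invariant $a$.

\begin{proposition}
Let $X$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Every Hodge class in $H^4(X,\ZZ)$ is algebraic.
\item $X$ admits a universal codimension two cycle.
\item $H_2(X,\ZZ)$ is generated by classes of curves.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $CH_0(X)$ is supported on a surface, then the group of integral Hodge classes of degree four modulo algebraic classes is isomorphic to $H^3_{\nr}(X,\QZ)$ \cite[Th\'eor\`eme 1.1]{CTV}. Here $CH_0(X)=\ZZ$, so Theorem \ref{main} applies.

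(2) Take $\overline S=J^3(X)$. Let $\gamma\in H^3(X,\ZZ)\otimes H^1(\overline S,\ZZ)$ induce the canonical isomorphism of $H_1(\overline S,\ZZ)$ with $H^3(X,\ZZ)$ modulo torsion. A nonzero multiple of $\gamma$ is algebraic; see \cite{BS} and the introduction of \cite{Vo}. A dominant rational map from an affine space to $X$ is defined on a big open subset, so Lemma \ref{saturation} applies to $X$. With Theorem \ref{main} it gives $\overline A=A+H_{\tors}$. Hence for some $S$, the restriction of $\gamma$ to $X\times S$ is the class of a cycle, modulo torsion.

Let $Z'$ be the closure of this cycle in $X\times\overline S$. Since $H^1(\overline S,\QQ)$ injects into $H^1(S,\QQ)$, the K\"unneth component of type $(3,1)$ of $[Z']$ is $\gamma$ modulo torsion. The cycle $Z=Z'-Z'_0\times\overline S$ then induces an endomorphism of $J^3(X)$ which is the identity on $H_1$. So $Z$ is universal.

(3) This part does not use Theorem \ref{main}. The assertion is a stable birational invariant of smooth projective varieties with $H^2(\Oo)=0$ (cf.\ \cite[\S 1]{CTV}), so we may assume that $X$ is birational to $SU_C(n)$. The hyperplanes in $\Ee_p$ form a Severi--Brauer fibration over $SU^s_C(n)$. By the Hecke correspondence, its total space is birational to the projectivization of a vector bundle on $SU_C(n,\Oo_C(-p))$, and so it is rational by \cite{KS}. Let $Y$ be a smooth projective model of it with a morphism $\rho:Y\rightarrow X$. The group $H_2(Y,\ZZ)$ is generated by curves, so it suffices to show that $\rho_*$ is surjective on $H_2$. Both varieties are simply connected. Thus we have to show that $\rho^*$ is injective on $H^2(X,\ZZ/l)$ for every prime $l$.

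The Brauer group of $X$ vanishes \cite{BHH}, so $H^2(X,\ZZ/l)=\Pic(X)/l$. Let $\Delta$ be a divisor on $X$ with $\rho^*\Delta\sim l\Delta'$. The Picard group of the generic fibre is torsion free, so we may assume that no component of $\Delta'$ dominates $X$. A function with divisor $\rho^*\Delta-l\Delta'$ is then constant on the generic fibre. After changing $\Delta$ in its class, we therefore have $\rho^*\Delta=l\Delta'$ as divisors. At the generic point of any prime divisor of $X$, the fraction field of the strict henselization has trivial Brauer group. So $\rho$ has a section over this ring, and the preimage of the divisor has a component of multiplicity one. It follows that every coefficient of $\Delta$ is divisible by $l$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

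\bibitem{ACP} A. Auel, J.-L. Colliot-Th\'el\`ene and R. Parimala, \emph{Universal unramified cohomology of cubic fourfolds containing a plane}, Brauer groups and obstruction problems, Progr. Math., vol. 320, Birkh\"auser, 2017, 29--55.

\bibitem{Ba} V. Balaji, \emph{Cohomology of certain moduli spaces of vector bundles}, Proc. Indian Acad. Sci. Math. Sci. \textbf{98} (1988), 1--24.

\bibitem{BBGN} V. Balaji, I. Biswas, O. Gabber and D. S. Nagaraj, \emph{Brauer obstruction for a universal vector bundle}, C. R. Math. Acad. Sci. Paris \textbf{345} (2007), 265--268.

\bibitem{BHH} I. Biswas, A. Hogadi and Y. I. Holla, \emph{The Brauer group of desingularization of moduli spaces of vector bundles over a curve}, Cent. Eur. J. Math. \textbf{10} (2012), 1300--1305.

\bibitem{BO} S. Bloch and A. Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 181--201.

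\bibitem{BS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem{Bo} R. Bott, \emph{The space of loops on a Lie group}, Michigan Math. J. \textbf{5} (1958), 35--61.

\bibitem{CTO} J.-L. Colliot-Th\'el\`ene and M. Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{Groupe de Chow des z\'ero-cycles sur les fibr\'es en quadriques}, $K$-Theory \textbf{7} (1993), 477--500.

\bibitem{CTV} J.-L. Colliot-Th\'el\`ene and C. Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. \textbf{161} (2012), 735--801.

\bibitem{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

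\bibitem{HL} D. Huybrechts and M. Lehn, \emph{Framed modules and their moduli}, Internat. J. Math. \textbf{6} (1995), 297--324.

\bibitem{Iy} J. N. Iyer, \emph{The Abel--Jacobi isomorphism for one cycles on Kirwan's log resolution of the moduli space $SU_C(2,\Oo_C)$}, with an appendix by J. Lewis, arXiv:1010.0092.

\bibitem{KS} A. King and A. Schofield, \emph{Rationality of moduli of vector bundles on curves}, Indag. Math. (N.S.) \textbf{10} (1999), 519--535.

\bibitem{Me} A. Merkurjev, \emph{Unramified degree three invariants of reductive groups}, Adv. Math. \textbf{293} (2016), 697--719.

\bibitem{Ni} N. Nitsure, \emph{Cohomology of desingularization of moduli space of vector bundles}, Compositio Math. \textbf{69} (1989), 309--339.

\bibitem{Sa} D. J. Saltman, \emph{$H^3$ and generic matrices}, J. Algebra \textbf{195} (1997), 387--422.

\bibitem{Vo} C. Voisin, \emph{Unirational threefolds with no universal codimension $2$ cycle}, Invent. Math. \textbf{201} (2015), 207--237.

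\bibitem{Wo} L. M. Woodward, \emph{The classification of principal $PU_n$-bundles over a $4$-complex}, J. London Math. Soc. (2) \textbf{25} (1982), 513--524.

\end{thebibliography}

\end{document}
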